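\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Ample divisors and the \'etale Brauer--Manin obstruction]
{Ample divisors and the \'etale Brauer--Manin obstruction for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz and Skorobogatov proved that over every number field there is a
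smooth projective surface without rational points whose \'etale
Brauer--Manin set is infinite. We give a short proof of their theorem.
The surface is a hyperplane section of a product of three curves.
Its \'etale covers are controlled by the Lefschetz theorem, and the
Brauer--Manin pairing by the reciprocity law in extensions of degrees
$2$ and $3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over a number field $k$. A standard
way to show that $X$ has no rational point is to show that one of the larger
sets in the chain
$$X(k)\subset X(\A_k)^{\et,\Br}\subset X(\A_k)^{\Br}\subset X(\A_k)$$
is empty. The set $X(\A_k)^{\Br}$ is due to Manin \cite{Manin}. Skorobogatov
\cite{Sk1} found a surface for which it does not detect the absence of
rational points, and introduced the \'etale Brauer--Manin set
$X(\A_k)^{\et,\Br}$ to account for this example. Poonen \cite{P1} showed
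that the refinement is also insufficient, using threefolds fibred over a
curve with finitely many rational points. Harpaz and Skorobogatov
\cite[Thm.~3.4]{HS} then lowered the dimension: \emph{over every number
field there is a smooth, projective, geometrically integral surface $X$ with
$X(k)$ empty and $X(\A_k)^{\et,\Br}$ infinite}. Later examples include a
conic bundle surface over a real quadratic field \cite{CPS} and fourfolds
with trivial Albanese variety \cite{Sm}. For surfaces over an arbitrary
number field we know of no argument other than that of \cite{HS}.

In \cite{HS} the surface is fibred over a curve $E$ with a single $k$-point,
and the fibre at this point is a grid $D$ of horizontal and vertical lines
in $\PP^1_k\times\PP^1_k$. The proof has two parts. The first determines the
Brauer group of a singular curve by \'etale cohomology, and deduces
$\Br(D)=\Br(k)$ from the description of the Brauer groups of number fields by
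local invariants. The second controls the \'etale covers of $X$. For this the
family is given another special fibre, a simply connected one built from
mutually tangent conics, and torsors are descended to $E$ by Stein
factorisation.

In this note each part is replaced by a few lines. Over a field where the
grid has both a horizontal and a vertical line, any two of its points are
joined by a chain of lines, so every Brauer class takes the same value at
them. With the reciprocity law, this shows that all adelic points of $D$ lie
in its Brauer--Manin set, whatever $\Br(D)$ may be (Section \ref{grid}).
For $X$ we take any smooth ample divisor in $E\times\PP^1_k\times\PP^1_k$
with $k$-fibre $D$. By the Lefschetz theorem its torsors extend to the
ambient threefold. There $D$ lies on the geometrically simply connected
surface $\PP^1_k\times\PP^1_k$, so the torsors are constant on $D$, and no
second special fibre is needed (Section \ref{ample}). The theorem follows in
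Section \ref{HP}. The same construction gives the counterexample to weak
approximation of \cite{HS} (Section \ref{WA}, which is not used later).
The textbook theorems of Bertini and Lefschetz are the only tools that we
add to those of \cite{HS}.

The use of the curve $E$ is Poonen's idea. The grid, the cone of Section
\ref{WA} and the twisting argument come from \cite{HS}. So does the use of
reciprocity in extensions of coprime degrees, which is one step in the proof
of \cite[Prop.~3.1]{HS}. That Brauer classes are constant along chains of
rational curves goes back to Manin \cite{Cubic}, and is applied to threefolds
in \cite[\S 3.2]{CPS}. Lefschetz theorems are a familiar way to rule out
obstructions on hypersurfaces in projective space, as in \cite{SW}. Wu
\cite{Wu} studies surfaces of the same shape as ours and uses ampleness to
prove connectedness.

\section{The Brauer--Manin set of a grid of lines} \label{grid}

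Throughout, $k$ is a number field with algebraic closure $\bar k$. For a
projective $k$-scheme $V$ we have $V(\A_k)=\prod_v V(k_v)$, and we write
$\Br(V)=H^2_{\et}(V,\GG_m)$. The Brauer--Manin set $V(\A_k)^{\Br}$ consists of
the points $(M_v)$ such that $\sum_v\inv_v\alpha(M_v)=0$ in $\QQ/\ZZ$ for all
$\alpha\in\Br(V)$. It is functorial in $V$. We use three standard facts.
\begin{itemize}
\item[(a)] For any field $K$ we have $\Br(\PP^1_K)=\Br(K)$
\cite[Thm.~5.6.1]{CTS}. In particular, an element of $\Br(\PP^1_K)$ has the
same value at all $K$-points.
\item[(b)] For a finite extension $L_w/k_v$, the restriction
$\Br(k_v)\to\Br(L_w)$ multiplies the local invariant by $[L_w:k_v]$
\cite[Ch.~VI]{CF}.
\item[(c)] (Reciprocity law.) For a number field $L$, the local invariants
of an element of $\Br(L)$ add up to zero \cite[Ch.~VII]{CF}.
\end{itemize}

\begin{prop} \label{p-grid}
Let $Z_1,Z_2\subset\PP^1_k$ be finite reduced subschemes. Assume that
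$Z_1(k_v)\neq\emptyset$ for every place $v$, and that the degrees of the
closed points of $Z_2$ have greatest common divisor $1$. Then the curve
$$D=(Z_1\times\PP^1_k)\cup(\PP^1_k\times Z_2)\subset\PP^1_k\times\PP^1_k$$
satisfies $D(\A_k)^{\Br}=D(\A_k)$, and this set is infinite.
\end{prop}

\begin{proof}
Each $D(k_v)$ contains a copy of $\PP^1(k_v)$, so $D(\A_k)$ is infinite.

Let $\alpha\in\Br(D)$. If $K/k$ is a field extension for which there exist
$a\in Z_1(K)$ and $b\in Z_2(K)$, then $\alpha$ is constant on $D(K)$. Indeed,
a point $(x,y)\in D(K)$ has $x\in Z_1(K)$ or $y\in Z_2(K)$, and applying (a)
to two lines of the grid gives, respectively,
$$\alpha(x,y)=\alpha(x,b)=\alpha(a,b)\qquad\text{or}\qquad
\alpha(x,y)=\alpha(a,y)=\alpha(a,b).$$

Now take $(M_v)\in D(\A_k)$. Let $L$ be the residue field of a closed point
of $Z_2$. Then $D$ has an $L$-point $N$. If $w$ is a place of $L$ above $v$,
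then $L_w$ contains both $k_v$ and $L$, so the previous paragraph applies to
$K=L_w$. Thus $\alpha(M_v)$ and $\alpha(N)$ have the same image in
$\Br(L_w)$. By (b) and (c),
$$[L:k]\sum_v\inv_v\alpha(M_v)
=\sum_v\sum_{w|v}[L_w:k_v]\inv_v\alpha(M_v)
=\sum_w\inv_w\alpha(N)=0.$$
The degrees $[L:k]$ have no common factor, so $\sum_v\inv_v\alpha(M_v)=0$.
\end{proof}

One scheme without $k$-points can serve as both $Z_1$ and $Z_2$. We adapt the
polynomial of \cite[\S 2]{HS} by making its last factor cubic.

\begin{lem} \label{l-Z}
There is a finite reduced subscheme $Z\subset\A^1_k\subset\PP^1_k$ which has
a $k_v$-point for every place $v$, has closed points of degrees $2$ and $3$,
and has no $k$-point.
\end{lem}

\begin{proof}
Choose $a,b\in k^*$ such that none of $a$, $b$, $ab$ is a square. Let $R$ be
the finite set consisting of the archimedean places and the finite places at
which one of $2$, $a$, $b$ is not a unit. For $v\notin R$ the group
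$\OO_v^*/\OO_v^{*2}$ has order $2$, so one of $a$, $b$, $ab$ is a square in
$k_v$. By weak approximation there is $c\in k^*$ which is a cube in $k_v$ for
all $v\in R$ and has valuation $1$ at some place outside $R$. Define $Z$ by
$$(x^2-a)(x^2-b)(x^2-ab)(x^3-c)=0.$$
The four factors are distinct and irreducible over $k$, and in each $k_v$ at
least one of them has a root.
\end{proof}

\section{Torsors on ample divisors} \label{ample}

Let $Y\to X$ be a torsor under a finite $k$-group scheme $G$. Its twist by a
$G$-torsor $T$ over $k$ is the $X$-scheme $Y^T=(Y\times_k T)/G$, where $G$
acts diagonally. An adelic point of $X$ belongs to $X(\A_k)^{\et,\Br}$ if,
for every $G$ and $Y$, it lifts to $Y^T(\A_k)^{\Br}$ for some $T$.

We fix a smooth, projective, geometrically integral curve $E$ over $k$ with
$E(k)=\{P\}$. As in \cite{HS}, it is provided by \cite[Thm.~1.1]{P2}. Let $S$
be $\PP^1_k\times\PP^1_k$ or $\PP^2_k$, and let $D\subset S$ be any reduced
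curve such that $\OO_S(D)$ is very ample. We identify $S$ with
$P\times S\subset E\times S$.

\begin{prop} \label{p-exist}
There is a smooth ample divisor $X\subset E\times S$ whose fibre above $P$
is $D$. In particular, $X(k)=D(k)$.
\end{prop}

\begin{proof}
Choose a reduced effective divisor $\Sigma$ on $E$ which contains $P$ and has
degree large enough for $\OO_E(\Sigma)$ to be very ample. Let $s$ and $t$ be
sections of this sheaf such that $s$ has divisor $\Sigma$ and $t$ has no zero
on $\Sigma$. Let $F\in H^0(S,\OO_S(D))$ be an equation of $D$. For every
$H\in H^0(S,\OO_S(D))$ the equation
$$tF=sH$$
defines a very ample divisor $X_H\subset E\times S$ with fibre $D$ above $P$.

These divisors form a dense open subset of the linear system
$\{\lambda tF=sH\}$, whose base locus is $\Sigma\times D$. In characteristic
$0$, a general member of a linear system on a smooth variety is smooth away
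from the base locus (Bertini's theorem,
\cite[III, Cor.~10.9, Rem.~10.9.2]{Ha}). At a $\bar k$-point of
$\Sigma\times D$ the differential of $tF-sH$ is, in local trivialisations,
$$t\,dF-H\,ds.$$
Here $t\neq0$, $ds$ is a non-zero cotangent vector of $E$, and $dF$ is a
cotangent vector of $S$. So the differential vanishes only if $dF=0$ and
$H=0$. But a general $H$ does not vanish at any of the finitely many singular
points of $D$. Hence $X_H$ is smooth for all $H$ in a dense Zariski open
subset of an affine space, and this subset has a $k$-point because $k$ is
infinite.
\end{proof}

We need two classical results on finite \'etale covers.
\begin{itemize}
\item[(d)] (Lefschetz theorem, \cite[XII, Cor.~3.5]{SGA2}.) Let $W$ be a
smooth, projective, geometrically connected $k$-variety of dimension at least
$3$, and let $X\subset W$ be a smooth ample divisor. Then $X$ is
geometrically connected and $\pi_1(X)\to\pi_1(W)$ is an isomorphism. That is,
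restriction is an equivalence from finite \'etale $W$-schemes to finite
\'etale $X$-schemes.
\item[(e)] The surface $S\times_k\bar k$ is simply connected, so pullback is
an equivalence from finite \'etale $k$-schemes to finite \'etale $S$-schemes
\cite[XI, Prop.~1.1; X, Cor.~1.7; IX, Thm.~6.1]{SGA1}.
\end{itemize}
Both equivalences carry over to $G$-torsors. Indeed, $G$ is \'etale over $k$,
and a $G$-torsor over a connected $k$-scheme $B$ is a non-empty finite
\'etale $B$-scheme $Y$ with an action $Y\times_B G_B\to Y$ such that
$Y\times_B G_B\to Y\times_B Y$ is an isomorphism. This description involves
only the category of finite \'etale $B$-schemes and its group object $G_B$.

\begin{prop} \label{p-lift}
Let $X\subset E\times S$ be any smooth ample divisor with fibre $D$ above
$P$. Then $X$ is geometrically integral, and
$$D(\A_k)^{\Br}\subset X(\A_k)^{\et,\Br}.$$
\end{prop}

\begin{proof}
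By (d) the smooth surface $X$ is geometrically connected, hence geometrically
integral. Let $Y\to X$ be a torsor under a finite $k$-group scheme $G$. By
(d) it extends to a $G$-torsor over $E\times S$. By (e) the restriction of
this extension to $P\times S$ is $S\times_k T$ for some $G$-torsor $T$ over
$k$. Since $D\subset P\times S$, we obtain $Y|_D\cong D\times_k T$, and so
$$Y^T|_D\cong D\times_k\big((T\times_k T)/G\big).$$
The diagonal of $T\times_k T$ gives a $k$-point of the second factor. Thus the
inclusion $D\to X$ lifts to a morphism $D\to Y^T$, which sends
$D(\A_k)^{\Br}$ into $Y^T(\A_k)^{\Br}$ by functoriality.
\end{proof}

\section{Weak approximation} \label{WA}

Taking $S=\PP^2_k$ we recover \cite[Prop.~2.3]{HS}.

\begin{prop}
There is a smooth, projective, geometrically integral surface $X$ over $k$
with a single $k$-point $O$, such that $X(\A_k)^{\et,\Br}$ contains
infinitely many adelic points of $X\setminus\{O\}$.
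\end{prop}

\begin{proof}
Let $C\subset\PP^2_k$ be the cone with vertex $O=(0:0:1)$ over the scheme $Z$
of Lemma \ref{l-Z}. Then $C\setminus\{O\}\cong Z\times\A^1_k$ has infinitely
many adelic points and no $k$-point. Every $k_v$-point of $C$ other than $O$
is joined to $O$ by a $k_v$-line in $C$, so (a) and (c) give
$C(\A_k)^{\Br}=C(\A_k)$. Now apply Propositions \ref{p-exist} and
\ref{p-lift} to the curve $C$.
\end{proof}

\section{The Hasse principle} \label{HP}

Let $Z$ be as in Lemma \ref{l-Z}, let $S=\PP^1_k\times\PP^1_k$, and put
$$D=(Z\times\PP^1_k)\cup(\PP^1_k\times Z).$$
This is a reduced curve of bidegree $(9,9)$, so $\OO_S(D)$ is very ample.

\begin{thm} \label{main}
Over any number field $k$ there is a smooth, projective, geometrically
integral surface $X$ such that $X(k)=\emptyset$ and $X(\A_k)^{\et,\Br}$ is
infinite. More precisely, $X$ maps onto $E$, the fibre above the only
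$k$-point of $E$ is $D$, and $D(\A_k)\subset X(\A_k)^{\et,\Br}$.
\end{thm}

\begin{proof}
Let $X$ be given by Proposition \ref{p-exist}. Since $Z(k)=\emptyset$, we
have $X(k)=D(k)=\emptyset$. By Propositions \ref{p-grid} and \ref{p-lift} the
surface $X$ is geometrically integral, and $X(\A_k)^{\et,\Br}$ contains the
infinite set $D(\A_k)^{\Br}=D(\A_k)$. The projection $X\to E$ has a fibre of
dimension $1$, so it is non-constant and therefore surjective.
\end{proof}

\begin{rem}
The particular surface of \cite[\S 3]{HS} is a smooth ample divisor in
$E\times\PP^1_k\times\PP^1_k$. Its fibre above $P$ is a grid as in
Proposition \ref{p-grid}, where $Z_2$ consists of two points of consecutive
degrees. So Propositions \ref{p-grid} and \ref{p-lift} prove
\cite[Thm.~3.4]{HS} for that surface as well.
\end{rem}

\begin{rem}
The proof does not use the equality $\Br(D)=\Br(k)$, but our fibre shares
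this property with the one in \cite{HS}. The curves $D_1=Z\times\PP^1_k$ and
$D_2=\PP^1_k\times Z$ meet transversally in $Z\times Z$, which gives an exact
sequence of \'etale sheaves on $D$
$$1\to\GG_{m,D}\to\GG_{m,D_1}\times\GG_{m,D_2}\to\GG_{m,Z\times Z}\to1.$$
By (a) and the vanishing of $\Pic(Z\times Z)$, it identifies $\Br(D)$ with
the group of pairs $(\beta,\gamma)\in\Br(Z)^2$ such that
$p_1^*\beta=p_2^*\gamma$ on $Z\times Z$ (compare \cite[Cor.~1.5]{HS}). Let
$L_2$ and $L_3$ be residue fields of $Z$ of degrees $2$ and $3$. Then
$$\tau=\cores_{L_3/k}-\cores_{L_2/k}:\Br(Z)\longrightarrow\Br(k)$$
is a left inverse of $\Br(k)\to\Br(Z)$. The same formula over the base $Z$
gives left inverses of $p_1^*$ and $p_2^*$. Corestriction commutes with base
change, so applying the first of these to $p_1^*\beta=p_2^*\gamma$ shows that
$\beta$ is the image of $\tau(\gamma)\in\Br(k)$. Then
$p_2^*\gamma=p_1^*\beta=p_2^*\beta$, whence $\gamma=\beta$. Thus
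$\Br(k)\to\Br(D)$ is an isomorphism.
\end{rem}

\end{document}
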